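\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{Proof}[1][Proof]
  {\par\noindent\textbf{#1.}\ }
  {\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\remark}{\medskip\par\noindent\textbf{Remark.}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\JCTB}{\emph{J. Combin. Theory Ser. B}}
\newcommand{\SIAMDM}{\emph{SIAM J. Discrete Math.}}

\title{Nowhere-zero $6$-flows of signed graphs with $3$-edge-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet's conjecture of 1983 asks for a nowhere-zero $6$-flow in every
flow-admissible signed graph. The best known bound is $8$, even for
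$3$-edge-connected signed graphs. In this paper, we prove the conjecture
for every $3$-edge-connected signed graph in which each $4$-edge-cut
separating two unbalanced circuits is the symmetric difference of two
$3$-edge-cuts. The $3$-edge-cuts are unrestricted, and the value $6$ is
best possible.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite, and loops and parallel edges are allowed.

Bouchet~\cite{Bouchet} conjectured that \emph{a signed graph with a
nowhere-zero integer flow has a nowhere-zero $6$-flow}, and he proved
this with $216$ in place of $6$. The bound was lowered to $30$ by
Z\'yka~\cite{Zyka}, to $11$ by DeVos, Li, Lu, Luo, Zhang, and
Zhang~\cite{DLLLZZ}, to $9$ by Han, Li, Luo, and Zhou~\cite{HLLZ}, and to
$8$ by Echeverr\'ia and Henderschedt~\cite{EH}.

We work with the conjectured value $6$. Call a $4$-edge-cut
\emph{prime} if it is not the symmetric difference of two
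$3$-edge-cuts. For example, the four edges adjacent to a given edge of a
simple cubic graph form a cut that is not prime. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $G$ be a $3$-edge-connected flow-admissible signed graph. If no
prime $4$-edge-cut separates two unbalanced circuits, then $G$ admits a
nowhere-zero $6$-flow. More generally, the conclusion holds unless $G$
has six pairwise disjoint vertex sets, each of which is a side of such
a cut.
\end{theorem}

The conjecture is known for $4$-edge-connected signed graphs, where
Raspaud and Zhu~\cite{RZ} obtained $4$-flows, for signed series-parallel
graphs~\cite{KR}, and for signed graphs without long
barbells~\cite{LLSSZ}. For $3$-edge-connected signed graphs the best
bound is $8$, due to DeVos, Nurse, and \v{S}\'amal~\cite{DNS}. The
closest earlier result is that of Nurse~\cite{Nurse}, who settled the
cyclically $5$-edge-connected cubic case.

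Theorem~\ref{thm:main} contains Nurse's theorem, and it permits
arbitrary degrees and arbitrarily nested $3$-edge-cuts. In particular,
it applies to every flow-admissible signature of every graph built by
$3$-sums from $K_4$, $K_{3,3}$, and cyclically $5$-edge-connected cubic
graphs. Bouchet's signed Petersen graph~\cite{Bouchet} shows that $6$
cannot be replaced by $5$. We do not settle the full conjecture, nor do
we lower the general bound $8$: cuts of size at most two and prime
$4$-edge-cuts remain to be treated.

A $\Z_6$-flow is \emph{balanced} if an even number of negative edges have
odd values. Such a flow can be converted into an integer $6$-flow by
solving a matching problem, as observed by Nurse~\cite{Nurse}. The
conversion can fail because of certain small cuts, which we call bad.
The proofs in~\cite{EH,HLLZ} take the modular flows supplied
by~\cite{DLLLZZ} and allow larger integer values. We instead construct
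a modular flow with no bad $3$-edge-cut. This construction
(Theorem~\ref{thm:good}) is the new ingredient, and it works in every
$3$-edge-connected flow-admissible signed graph. It refines the removal
of circuits used by Seymour~\cite{Seymour} and DeVos~\cite{DeVos} by
recording which values can be sent through each side of a $3$-edge-cut.

\section{Notation and terminology}\label{sec:prelim}

Our flow notation is that of~\cite{DLLLZZ,HLLZ}. In a \emph{signed
graph}, each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$. The sign of a
path or circuit is the product of the signs of its edges. A circuit of
sign $-1$ is \emph{unbalanced}. A subgraph is \emph{unbalanced} if it
contains such a circuit and \emph{balanced} otherwise; for a vertex set
$X$ these words refer to $G[X]$. We write $\delta(X)$ for the set of
edges with exactly one end in $X$, and $d(X)=|\delta(X)|$.

An orientation assigns $\tau(a)=\pm1$ to each half-edge $a$, so that
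the product over the two halves of $e$ is $-\sigma(e)$. If $f$ takes
values in an abelian group and $a$ is a half of $e$, then $\tau(a)f(e)$
is the \emph{outflow} at $a$, and its negative is the \emph{inflow}. We
call $f$ a \emph{flow} if the outflows at each vertex sum to zero. A
$k$-NZF is an integer flow with $0<|f(e)|<k$ for all $e$, and a
$\Z_6$-NZF is a nowhere-zero flow over $\Z_6$. A signed graph with a
$k$-NZF for some $k$ is \emph{flow-admissible}. \emph{Switching} at a
vertex reverses its half-edges, changing signs accordingly, and
preserves flows.

For $X\subseteq V(G)$, an \emph{$X$-flow} assigns nonzero elements of
$\Z_6$ to the edges with an end in $X$, so that the outflows at each
vertex of $X$ sum to zero. Edges are \emph{odd} or \emph{even}
according to their values. The \emph{parity} $\nu(X)\in\Z_2$ is the
number of odd negative edges of $G[X]$. Thus a $\Z_6$-NZF is balanced
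when $\nu(V(G))=0$.

Let $G$ be $3$-edge-connected and $\varnothing\ne X\ne V(G)$. For
$e\in\delta(X)$, let $y(e)\in\{\pm1,\pm2,3\}$ represent the outflow at
the half of $e$ in $X$. We call $X$ \emph{bad} if
\begin{equation}\label{eq:bad}
 \sum_{e\in\delta(X)}|y(e)|\le4
 \qquad\text{and}\qquad
 \sum_{e\in\delta(X)}y(e)+2\nu(X)\equiv2\pmod4.
\end{equation}
A cut contains an even number of odd edges. Hence the first condition
says that the numbers $|y(e)|$ are $1,1,2$ or $1,1,1,1$.

Here is another form of the second condition. Represent all edge values
in $\{\pm1,\pm2,3\}$, and let $\Theta$ be the set of vertices at which
the sum of the integer outflows is an odd multiple of $6$. Summing over
$X$, we see that a set satisfying the first condition is bad if and
only if $|X\cap\Theta|$ is odd. In particular, badness is invariant
under switching. Likewise, a $\Z_6$-NZF is balanced if and only if
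$|\Theta|$ is even.

\begin{lemma}\label{lem:bad}
Every bad set is unbalanced. For a balanced $\Z_6$-NZF, the complement
of a bad set is bad.
\end{lemma}
\begin{proof}
If $X$ is balanced, switch so that $G[X]$ is positive. Then $\nu(X)=0$
and $\sum y(e)\equiv0\pmod6$, which is incompatible with~\eqref{eq:bad}.
The second assertion holds because $|\Theta|$ is even.
\end{proof}

\section{Lifting balanced $\Z_6$-flows}\label{sec:lift}

The next lemma is a version of the matching argument of~\cite{Nurse}.
As in~\cite{EH}, we use Tutte's factor theorem.

\begin{lemma}\label{lem:lift}
Let $f$ be a balanced $\Z_6$-NZF of a $3$-edge-connected signed graph
$G$. If there are no six pairwise disjoint bad sets, then $G$ has a
$6$-NZF congruent to $f$ modulo $6$.
\end{lemma}

\begin{Proof}
Replace each positive edge by a path of two negative edges, and direct
all half-edges of the resulting graph $G'$ away from their ends. Flows
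of $G$ correspond to flows of $G'$. Represent $f$ on $G'$ by values in
$\{1,\dots,5\}$, and let $6b(v)$ be the sum of the outflows at $v$.
Then $b(v)=1$ at each new vertex, and $b(V(G'))$ is even because $f$ is
balanced. If $G'$ has a spanning subgraph with degrees $b$, subtracting
$6$ on its edges gives the required flow.

Otherwise, by Tutte's theorem~\cite{Tutte} and the parity of $b(V(G'))$,
there are disjoint sets $S,T$ with
\begin{equation}\label{eq:tutte}
 b(S)-b(T)+\sum_{v\in T}\deg_{G'-S}(v)\le q-2.
\end{equation}
Here $q$ counts the \emph{odd} components $K$ of $G'-(S\cup T)$, those
for which $b(K)+e(K,T)$ is odd. For an edge $e$ leaving $K$, put
$y(e)=f(e)$ if $e$ ends in $S$ and $y(e)=f(e)-6$ if $e$ ends in $T$.
Let $w(K)=\sum|y(e)|$. For odd $K$ we have
\begin{equation}\label{eq:odd}
 \sum_{e\in\delta(K)}y(e)+2\sum_{e\in E(K)}f(e)
 =6\bigl(b(K)-e(K,T)\bigr)\equiv2\pmod4,
\end{equation}
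so $w(K)$ is even. Counting edge by edge, six times the left side
of~\eqref{eq:tutte} is at least $\sum_Kw(K)$. Therefore
$\sum_{K\text{ odd}}(6-w(K))\ge12$.

Let $K$ be odd with $w(K)\le4$, and put $X=V(K)\cap V(G)$. If $K$ were
a single new vertex, or if a new vertex outside $K$ had both edges going
to $K$, those two edges would contribute $6$ to $w(K)$. Also $K\ne G'$.
So $\varnothing\ne X\ne V(G)$, and the edges leaving $K$ correspond to
those of $\delta_G(X)$. As $d(X)\ge3$, we get $w(K)=4$ and
$|y(e)|\le2$.

In~\eqref{eq:odd}, a subdivided edge of $G[X]$ contributes $12$. A
subdivided edge of $\delta_G(X)$ whose middle vertex is in $K$
contributes $-y(e)$ modulo $4$, and $-y(e)$ represents its outflow from
$X$. Thus~\eqref{eq:odd} says that $X$ is bad. Each such component
contributes $2$ to $\sum(6-w(K))$, so there are at least six of them, a
contradiction.
\end{Proof}

\section{Flows through $3$-edge-cuts}\label{sec:poles}

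In this section $G$ is a $3$-edge-connected cubic signed graph. A
\emph{pole} is a set $X$ with $d(X)=3$, and the edges $e_1,e_2,e_3$ of
$\delta(X)$ are its \emph{terminals}. A pole is \emph{trivial} if it is
a single vertex. Two poles $X,Y$ never \emph{cross}: one of $X\cap Y$,
$X\setminus Y$, $Y\setminus X$, and $V(G)\setminus(X\cup Y)$ is empty.
Otherwise submodularity would give $d(X\cap Y)=d(X\setminus Y)=3$, and
$d(X)$ would be even.

From now on, inflows and outflows are read modulo $3$. An edge value is
determined by its residue modulo $3$ together with whether it is odd.
Odd edges may have any residue, and even edges must have residue $\pm1$.

We use relations $R\subseteq\Z_3\times\Z_3$, and identify a permutation
$a\mapsto\pm a+t$ of $\Z_3$ with its graph. Call $R$ \emph{complete} if
$R=\Z_3\times\Z_3$, and \emph{thick} if it omits at most one pair from
each row and each column. Write $-R=\{(-a,-b):(a,b)\in R\}$ and
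\[
 \cS_\eps=\{(a,b):ab\ne\eps\}\qquad(\eps=\pm1).
\]

\begin{lemma}\label{lem:rel}
The following statements hold.
\begin{enumerate}
\item[(i)] A thick relation contains a permutation. A composition of
relations that contain permutations is thick if one of them is thick,
and complete if two of them are thick.
\item[(ii)] The relation $\cS_\eps$ is thick and meets every permutation.
\item[(iii)] Suppose that $R$ is thick and $R\cup-R$ contains every pair
other than $(0,0)$. Then $R\cap\cS_\eps$ contains a permutation, and
$(R\cup-R)\cap\cS_\eps$ is thick.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Hall's theorem and the fact that two $2$-subsets
of $\Z_3$ intersect. For (ii), note that $\cS_\eps$ contains the whole
row of $0$. In (iii), no row or column of $R\cap\cS_\eps$ is empty. If
it contains no permutation, then it omits a $2\times2$ block by Hall's
theorem. Two pairs of this block lie outside $\cS_\eps$, so the block is
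$\{\pm1\}^2$. But $R$ contains $(1,-\eps)$ or $(-1,\eps)$, a
contradiction. Finally, $\cS_\eps\setminus\{(0,0)\}$ is thick.
\end{proof}

Let $X$ be a pole, and let $\{i,j,k\}=\{1,2,3\}$. An $X$-flow is
\emph{good} if no pole contained in $X$, including $X$ itself, is bad.
It is \emph{even} if all three terminals are even; in that case $X$ is
not bad. Otherwise two terminals $e_i,e_j$ are odd. Let $a$ be the
inflow at $e_i$ and $b$ the outflow at $e_j$. By~\eqref{eq:bad},
\begin{equation}\label{eq:gauge}
 X\text{ is not bad}\iff(a,b)\in\cS_\eps,
 \qquad\text{where }\eps=(-1)^{\nu(X)}.
\end{equation}

We call $\{e_i,e_j\}$ a \emph{pass} of $X$. For $z=\pm1$, let
$R_{ij}^\nu(z)$ be the set of pairs $(a,b)$ arising from good $X$-flows
of parity $\nu$ with $e_i,e_j$ odd and with inflow $z$ at $e_k$.
Negating a flow gives $R_{ij}^\nu(-z)=-R_{ij}^\nu(z)$. The pass is
\begin{itemize}
\item \emph{usable} if, for some $\nu$, $R_{ij}^\nu(1)$ contains a
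permutation and $R_{ij}^\nu(1)\cup R_{ij}^\nu(-1)$ is thick;
\item \emph{strong} if $R_{ij}^\nu(1)=\cS_{(-1)^\nu}$ for some $\nu$.
\end{itemize}
For each usable pass we fix such a $\nu$ and permutations
$a\mapsto sa+tz$ in $R_{ij}^\nu(z)$, and we call $s=\pm1$ the
\emph{sign} of the pass. Each pass of a trivial pole is usable, with
permutations $a\mapsto a+z$. A trivial pole also has a good even flow.

\begin{theorem}\label{thm:types}
Suppose that all balanced poles of $G$ are trivial. Then every
nontrivial pole $X$ has a good even $X$-flow and is of one of the
following types.
\begin{description}
\item[Type 0.] Good even $X$-flows of one parity realize all eight
triples of even nonzero values on the terminals.
\item[Type 2.] Some pass $\{e_i,e_j\}$ is strong, and two good even
$X$-flows of the same parity agree on $e_i,e_j$ and differ on $e_k$.
\item[Type 3.] Every pass is usable and some pass is strong. Moreover,
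every pass $\{e_i,e_j\}$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $R_{ij}^\nu(1)\cup R_{ij}^\nu(-1)=\cS_{(-1)^\nu}$ for some $\nu$;
\item[(b)] good even $X$-flows of one parity realize all four pairs of
even nonzero values on $e_i,e_j$.
\end{enumerate}
\end{description}
\end{theorem}

We call all terminals of a pole of type $0$ \emph{free}, and also the
terminal $e_k$ of a pole of type $2$. The types are invariant under
switching.

\medskip
\begin{Proof}
We use induction on $|X|$. Since poles do not cross, the maximal poles
properly contained in $X$ partition $X$. Call them \emph{nodes}, and fix
a type for each nontrivial node. Let $H$ be the graph obtained from
$G[X]$ by shrinking the nodes, with the terminals of $X$ kept as pendant
edges. A nonempty set $U$ of nodes satisfies
\begin{equation}\label{eq:conn}
 d(U)\ge3,\quad\text{with equality only if $|U|=1$ or $U=V(H)$.}
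\end{equation}
It follows that the terminals of $X$ are at distinct nodes, and that
$H$ without its terminals is $2$-connected. In the rest of the proof,
``terminal'' means a terminal of $X$.

At nodes of types $0$ and $2$ we use only the flows that witness the
type, together with their negatives. A free edge of such a node is then
always even, and its value can be changed at that node without changing
the parity or the values on the other two edges.

A \emph{part} $K$ consists of some nodes of $H$, some edges between
them, and some terminals at them. A half-edge of $H$ at a node of $K$
is \emph{loose} if its edge is not in $K$, and that node is then
\emph{open}. A \emph{$K$-flow} consists of a good $Y$-flow for each node
$Y$ of $K$, such that these flows agree on the edges of $K$ and are even
on loose half-edges. Its parity is the sum of their parities and the
number of odd negative nonterminal edges of $K$. An $H$-flow is thus an
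$X$-flow in which only $X$ itself can be a bad pole.

We reduce a part by the following operations, always using the first
one that applies. Deleting a node also deletes its edges and terminals.
\begin{enumerate}
\item[(R1)] Delete an edge or terminal that is free at one of its nodes.
\item[(R2)] Delete a node with at least two loose half-edges, or a node
of type $3$ with one loose half-edge whose remaining pass satisfies (b).
\item[(R3)] Delete the nodes of a circuit that contains two open nodes,
or contains a nontrivial open node, or uses a strong pass, or is
\emph{twisted}. The last condition means that the product of the signs
of its edges and passes is $-1$.
\end{enumerate}
When (R1) and (R2) do not apply, each open node has one remaining pass.
If its loose value is allowed to vary, flows of one parity give a thick
relation on this pass. For a nontrivial node the relation is some
$\cS_\eps$.

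\begin{claim}\label{cl:extend}
Suppose that $K$ reduces to $K'$. Given a $K'$-flow and any even nonzero
values on the deleted terminals, there is a $K$-flow with these values
and with the same values on the remaining terminals. The difference of
the two parities can be taken to be independent of the given data.
\end{claim}
\begin{proof}
It suffices to consider one operation. For (R1), adjust the value at
the node where the edge is free. For (R2), use a fixed even flow of the
node or its negative, or use (b).

For (R3), give the chords of the circuit any even nonzero values. All
edges of $K$ that meet the circuit but do not belong to it now have
prescribed even values. Make the edges of the circuit odd. Each of its
nodes supplies, with a fixed parity, a relation containing a
permutation, and each edge $e$ acts as multiplication by $\sigma(e)$.
We need a pair $(a,a)$ in their composition around the circuit. It
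exists by Lemma~\ref{lem:rel}(i) in the first case, and by
Lemma~\ref{lem:rel}(ii) in the second and third cases. For a twisted
circuit the composition contains a map $a\mapsto-a+t$, which has a
fixed point.
\end{proof}

\begin{claim}\label{cl:shape}
An irreducible part $K$ is one of the following:
\begin{enumerate}
\item[(1)] empty;
\item[(2)] a path of at least two open nodes joining two terminals;
\item[(3)] $H$ with one terminal deleted;
\item[(4)] a \emph{center} $M$, joined to each terminal $e_i$ by a
\emph{leg} $L_i$, which is a possibly empty path of open nodes. Here $M$
is a single node or is $2$-connected, and it has at most one open node.
\end{enumerate}
Consequently, every part with at most one terminal has a flow.
\end{claim}
\begin{proof}
Let $U$ be a $2$-edge-connected component of $K$. As degrees are at most
three, $U$ is a single node or is $2$-connected. By (R2) and (R3), it
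has at most one loose half-edge. By~\eqref{eq:conn}, it is therefore
incident with at least two bridges or terminals of $K$. If there are
exactly two, then $U$ is a single open node or (3) holds. Shrinking
these components gives a forest whose only leaves are terminals, and
the list follows. The last assertion follows from Claim~\ref{cl:extend}.
\end{proof}

We will repeatedly use the following construction in an irreducible
part $K$. Take a path $P$ from $e_i$ to $e_j$. The part $K-V(P)$ has a
flow by Claim~\ref{cl:shape}. Its components can be negated
independently without changing the parity. In particular, either inflow
$z=\pm1$ is available at $e_k$. Give the chords of $P$ even nonzero
values and make $P$ odd. Composing the relations along $P$, and applying
Claim~\ref{cl:extend}, we obtain $H$-flows of a fixed parity $\nu$.

Let $R(z)$ be the set of pairs $(a,b)$ on $e_i,e_j$ arising from all
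$H$-flows of parity $\nu$ with $e_i,e_j$ odd and inflow $z$ at $e_k$.
Then $R(-z)=-R(z)$, and~\eqref{eq:gauge} gives
\begin{equation}\label{eq:restrict}
 R_{ij}^\nu(z)\supseteq R(z)\cap\cS_\eps,\qquad\eps=(-1)^\nu.
\end{equation}
In particular, the pass is strong if $R(1)$ is complete.

Deleting all terminals from $H$ and applying Claim~\ref{cl:shape} gives
a good even $X$-flow. Now reduce $H$ itself to an irreducible part $K$.
If $K$ is empty, then $X$ has type $0$. Suppose that $K$ is a path.
Its two open nodes make $R(z)$ complete for both $z$. Choosing the signs
of even flows successively along $K$ gives a $K$-flow with both
terminals even, and this extends with either value on $e_k$. Hence $X$
has type $2$. Outcome (3) does not occur, since only (R1) could have
deleted the terminal, and this would leave a nontrivial open node on a
circuit.

We may therefore assume (4), and we show that $X$ has type $3$. Let
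$u_i$ be the node of $M$ at which $L_i$ is attached. If $M$ is
$2$-connected, then $u_1,u_2,u_3$ are distinct. Any two edges of $M$
then lie on a circuit, so (R3) gives the following property.
\begin{equation}\label{eq:bases}
 \parbox{0.82\linewidth}{Every nontrivial node of $M$ is some $u_i$. It
 has type $3$, and its strong pass includes its edge leaving $M$.}
\end{equation}

\begin{claim}\label{cl:usable}
Every pass $\{e_i,e_j\}$ of $X$ is usable.
\end{claim}
\begin{proof}
We distinguish three cases.

\smallskip\noindent
\emph{Case 1. Some path $P$ from $e_i$ to $e_j$ contains $u_k$ and an
open node.}
The open node makes $R(z)$ thick. Negating the flow on $L_k$ changes $z$
and the third value at $u_k$, and nothing else along $P$. The pass at
$u_k$ is usable, so $R(1)\cup R(-1)$ is complete. Now apply
Lemma~\ref{lem:rel}(iii) and~\eqref{eq:restrict}.

\smallskip
In a $2$-connected graph, any two nodes are joined by a path through any
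third node. Thus Case 1 applies if $L_i$ or $L_j$ is nonempty. This
includes the case where $M$ is a single node, because the terminals are
at distinct nodes. We now assume that both legs are empty and $M$ is
$2$-connected.

\smallskip\noindent
\emph{Case 2. One of $u_i,u_j$, say $u_i$, is nontrivial.}
By~\eqref{eq:bases}, its strong pass contains $e_i$. Let $g=u_iw$ be
the edge not in this pass. Every path from $e_i$ to $e_j$ in the
connected graph $K-g$ uses the strong pass, whose relation is the same
for both values on $g$. If such a path contains $w$, then $g$ is a
chord. Varying its value gives a second thick relation at $w$, so $R(z)$
is complete for both $z$.

Otherwise, by Menger's theorem, a bridge $g'$ of $K-g$ separates a set
$Z\ni w$ from $e_i$ and $e_j$. Choose $Z$ maximal. The end $w'$ of $g'$
outside $Z$ then lies on a path $P$ from $e_i$ to $e_j$ in $K-g$. We
have $w'\ne u_i$, and $Z$ is a component of $K-V(P)$, attached to $P$
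only by $g$ and $g'$. If $e_k$ is not at a node of $Z$, negating the
flow on $Z$ gives a second thick relation at $w'$, so again $R(z)$ is
complete for both $z$. If $e_k$ is at a node of $Z$, then $w'$ plays the
role of $u_k$ in Case 1. Thus $R(z)$ is thick and $R(1)\cup R(-1)$ is
complete, and the pass is usable.

\smallskip\noindent
\emph{Case 3. Both $u_i$ and $u_j$ are trivial.}
By~\eqref{eq:bases} and (R3), $M-u_k$ is a connected balanced subgraph
of $G$. Switch so that it is positive. Choose a path $P$ from $e_i$ to
$e_j$ through $u_k$. By Case 1, we may assume that $P$ has no open node.

Let $p,q$ be the edges of $P$ at $u_k$, and let $\rho(z)$ be the
composition of the relations of $p$, $u_k$, and $q$ when the inflow at
$e_k$ is $z$. No circuit through $u_k$ is twisted, so $\rho(z)$ contains
a translation $a\mapsto a+tz$. The relation
$\rho=\rho(1)\cup\rho(-1)$ is thick and equals $-\rho$. Hence it
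contains all pairs with exactly one zero coordinate.

Fix a flow on $M-V(P)$ and values on the chords of $P$. Let $\alpha$ and
$\beta$ be the total inflows that they supply to $P$ before and after
$u_k$, respectively. We may negate all these values simultaneously,
without changing $z$. Therefore
\begin{equation}\label{eq:shift}
 (a,b)\in R(z)\quad\text{if}\quad
 (a+\alpha,b-\beta)\in\rho(z)\ \text{ or }\
 (a-\alpha,b+\beta)\in\rho(z).
\end{equation}
We will use the fact that, of the three pairs with a given nonzero
difference, two have a zero coordinate.

Suppose that $M$ has an open node. Since $M-u_k$ is positive,
$\alpha+\beta$ is the inflow at the unique loose half-edge of $M$, and
so it is nonzero. Then $R(z)$ contains the translations by $tz+1$ and
$tz-1$, and is thick. If $t\ne0$, the union $R(1)\cup R(-1)$ is
complete. If $t=0$, it contains all $(a,b)$ with $a\ne b$. Moreover,
$(a+\alpha,a-\beta)\in\rho$ for at least one $a\in\{1,-1\}$, so the
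union also contains $(1,1)$ and $(-1,-1)$. In both cases
Lemma~\ref{lem:rel}(iii) applies.

Suppose that $M$ has no open node. Then $\alpha+\beta=0$, and $K=H$
with $V(M)=V(H)$ by~\eqref{eq:conn}. The parity $\nu$ is the parity at
$u_k$ plus the number of negative edges among $p,q$.
Applying~\eqref{eq:gauge} to $u_k$ gives $\rho\subseteq\cS_\eps$ with
$\eps=(-1)^\nu$. Thus $a\mapsto a+tz$ lies in $R(z)\cap\cS_\eps$.
By~\eqref{eq:shift}, $R(1)\cup R(-1)$ contains every pair with exactly
one zero coordinate. The translations supply two opposite pairs in
$\{\pm1\}^2\cap\cS_\eps$. Hence $(R(1)\cup R(-1))\cap\cS_\eps$ is
thick, as required.
\end{proof}

\begin{claim}\label{cl:strong}
Some pass of $X$ is strong.
\end{claim}
\begin{proof}
It suffices to find a path between two terminals that contains two open
nodes. If $M$ is a single node, two legs are nonempty and provide one.
Suppose that $M$ is $2$-connected and has an open node $u$. Its loose
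half-edge leads in $H$ either to a node of $K$ or to the set of deleted
nodes. In the latter case that set sends at least three edges to $K$.
Either way, $K$ has a second open node, which lies on a leg. Take a path
from the terminal of this leg through $u$ to another terminal.

In the remaining case $M$ has no open node, and $K=H$ with $V(M)=V(H)$.
Since $X$ is unbalanced and no circuit of $H$ is twisted, some node is
nontrivial. By~\eqref{eq:bases} it is some $u_i$. Apply Case 2 above to
$\{e_i,e_j\}$ and $\{e_i,e_k\}$, using the same edge $g$. If neither
pass is strong, we obtain sets $Z$ and $Z'$, each cut off from $u_i$ by
a bridge of $H-g$, with
\[
 w\in Z\cap Z',\qquad u_k\in Z\setminus Z',\qquad u_j\in Z'\setminus Z.
\]
This is impossible, since two such sets are nested or disjoint.
\end{proof}

\noindent
\textbf{The final step.} It remains to verify (a) or (b) for a pass
$\{e_i,e_j\}$. Start with the part $H-e_k$, whose flows are the
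$H$-flows with $e_k$ even, and reduce it as far as possible. If the
result is empty, Claim~\ref{cl:extend} gives (b). If it is a path, then
$H$-flows of one parity realize every pair $(a,b)$, each with some value
on $e_k$, and~\eqref{eq:gauge} gives (a).

Otherwise $H-e_k$ is irreducible. The node at $e_k$ is then trivial,
and $H$ is irreducible too. As in Claim~\ref{cl:strong}, one of
$u_i,u_j$ is nontrivial. Case 2 of Claim~\ref{cl:usable} shows that
$R(1)\cup R(-1)$ is complete, which gives (a).
\end{Proof}

\section{Proof of the $6$-flow theorem}\label{sec:proof}

We need three results of DeVos et al. Here a \emph{theta} is a union of
three internally disjoint paths with the same two ends.

\begin{theorem}[DeVos, Li, Lu, Luo, Zhang, and Zhang~\cite{DLLLZZ}]
\label{thm:known}
The following statements hold, where in {\rm(ii)} and {\rm(iii)} $G$ is
a $3$-edge-connected cubic signed graph.
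\begin{enumerate}
\item[(i)] Every flow-admissible signed graph has a balanced $\Z_6$-NZF.
\item[(ii)] If $X$ is a pole and $G[X]$ is positive, then any three
nonzero outflows in $\Z_6$ with sum zero extend to an $X$-flow.
\item[(iii)] Let $U\subsetneq V(G)$ contain no nontrivial balanced pole
and no balanced $4$-circuit. Then there is a $U$-flow that is even on
$\delta(U)$. If $G[U]$ contains an unbalanced theta, there are such
flows of both parities.
\end{enumerate}
\end{theorem}

Part (i) is Theorem~1.3 of~\cite{DLLLZZ}. Part (ii) is Seymour's
$6$-flow theorem~\cite{Seymour} combined with the extension lemma for a
vertex of degree three in~\cite[Section~6.1]{DLLLZZ}. Part (iii) is the
watering lemma of~\cite[Section~6.2]{DLLLZZ}: our assumptions make
$G[U]$ a shrubbery, and each nowhere-zero watering of $G[U]$ extends to
a $U$-flow that is even on $\delta(U)$.

We also use the standard fact that a vertex of degree at least four in a
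$3$-edge-connected graph can be split into two vertices of degree at
least three, joined by a new edge, preserving $3$-edge-connectivity
(see~\cite{DeVos}). The new edge will always be positive.

Theorem~\ref{thm:types} does not let us choose the parity of a flow. The
next lemma provides this choice on one pole, with no requirement that
the flow be good.

\begin{lemma}\label{lem:parity}
Let $Y$ be an unbalanced pole of a $3$-edge-connected cubic signed
graph, and let $F$ be a set of zero or two terminals of $Y$. Then there
are $Y$-flows of both parities whose set of odd terminals is $F$.
\end{lemma}

\begin{Proof}
We use induction on $|Y|$. If $Y$ contains a nontrivial balanced pole,
switch to make it positive, contract it, and apply induction and
Theorem~\ref{thm:known}(ii). If $Y$ contains a balanced $4$-circuit,
make it positive, contract it, and split the resulting vertex into two.
The flows given by induction extend over the circuit, since at most
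four of the six extensions have a zero edge. We may thus assume that
Theorem~\ref{thm:known}(iii) applies to all subsets of $Y$.

The graph $G[Y]$ is $2$-connected and has three vertices of degree two.
Suppose that $F=\varnothing$. If $G[Y]$ is not a triangle, it contains
an unbalanced theta, and we are done. Otherwise switch so that its three
edges are negative, and direct them away from their ends. Giving all
three the value $1$, or all three the value $2$, yields the two flows.

Now let $|F|=2$, and let $P$ be a path in $G[Y]$ between the ends of
the edges of $F$. Put $U_P=Y\setminus V(P)$. Every $U_P$-flow that is
even on $\delta(U_P)$ extends to $Y$: give the remaining edges outside
$E(P)\cup F$ the value $2$, and choose odd values successively along
$P$. The parity increases by the number of negative edges of $P$. Since
$G[Y]$ is $2$-connected and unbalanced, there are such paths of both
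signs. We are therefore done if every $U_P$ is balanced, or if some
$G[U_P]$ contains an unbalanced theta.

Otherwise some $G[U_P]$ contains an unbalanced circuit $Q$ that lies in
no theta. The vertices of $Q$ lie in distinct components of
$G[U_P]-E(Q)$, which we call \emph{branches}. By $2$-connectivity, at
least two branches have neighbors on $P$. Choose $x,y\in V(P)$ adjacent
to different branches and as close as possible on $P$. No vertex of $P$
strictly between them has a neighbor in a branch. Replace the segment
from $x$ to $y$ by fixed paths through these two branches and an arc of
$Q$. The two arcs give paths $P_1,P_2$ of opposite signs.

The other branches have no neighbors on the discarded segment, so no
circuit of $G[U_{P_1}]$ or $G[U_{P_2}]$ meets $Q$. These two graphs
therefore have the same nontrivial $2$-edge-connected components. Choose
a flow on each $2$-edge-connected component by
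Theorem~\ref{thm:known}(iii), and negate components so that the even
values agree on the bridges. This gives flows on $U_{P_1}$ and
$U_{P_2}$ of equal parity. Their extensions to $Y$ have different
parities.
\end{Proof}

\begin{theorem}\label{thm:good}
Every $3$-edge-connected flow-admissible signed graph $G$ has a balanced
$\Z_6$-NZF for which no set $X$ with $d(X)=3$ is bad.
\end{theorem}

\begin{Proof}
If no $3$-edge-cut has two unbalanced sides, apply
Theorem~\ref{thm:known}(i) and Lemma~\ref{lem:bad}. It remains to prove
the conclusion for every $3$-edge-connected signed graph with such a cut.

We may assume that $G$ is cubic. Indeed, splitting vertices preserves
such a cut, and contracting the new positive edges again does not change
the quantities in~\eqref{eq:bad} for sets of the original graph.

We may also assume that all balanced poles are trivial. Suppose that $Z$
is a nontrivial balanced pole. It does not cross the given cut and
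cannot contain an unbalanced side, so it lies within one side. Make
$G[Z]$ positive and contract it. By induction the smaller graph has the
required flow, which extends to $G$ by Theorem~\ref{thm:known}(ii). Each
$3$-edge-cut of $G$ is a cut of the smaller graph or has a side
contained in $Z$. By Lemma~\ref{lem:bad}, the extension has no bad pole.

Let $Y$ be a minimal unbalanced pole whose complement $X$ is
unbalanced. Every pole properly contained in $Y$ is balanced, and hence
trivial. Apply Theorem~\ref{thm:types} to $X$.

If $X$ has type $0$, let $\nu$ be the parity in that definition. By
Lemma~\ref{lem:parity}, there is an even $Y$-flow of parity $\nu$. It
agrees on $\delta(Y)$ with a good $X$-flow of parity $\nu$, and together
they form a balanced $\Z_6$-NZF.

Otherwise $X$ has a strong pass $F$, with parity $\nu$, say. By
Lemma~\ref{lem:parity}, choose a $Y$-flow with odd terminals $F$ whose
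parity is $\nu$ plus the number of negative edges in $F$. Its odd edges
contain a path joining the two edges of $F$. By sending a multiple of
$2$ along this path, we may assume that one edge of $F$ has value $3$.
This preserves the set of odd edges. The pair of residues on $F$ now has
a zero coordinate, so it lies in $\cS_{(-1)^\nu}$. Again the $Y$-flow
combines with a good $X$-flow to form a balanced $\Z_6$-NZF.

Every $3$-edge-cut of $G$ has a side that is contained in $X$ or
properly contained in $Y$. That side is not bad, and by
Lemma~\ref{lem:bad} neither is its complement.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thm:main}]
Take the flow given by Theorem~\ref{thm:good}, and let $X$ be a bad set.
Then $d(X)=4$, and all edges of $\delta(X)$ have values $\pm1$ in
$\Z_6$. By Lemma~\ref{lem:bad}, $\delta(X)$ separates two unbalanced
circuits.

Suppose that $\delta(X)=\delta(Y)\mathbin{\triangle}\delta(Z)$ with
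$d(Y)=d(Z)=3$. Then $X$ is $Y\mathbin{\triangle}Z$ or its complement.
Since $|\Theta|$ is even and $|X\cap\Theta|$ is odd, we may assume that
$|Y\cap\Theta|$ is odd. Two edges of $\delta(Y)$ lie in $\delta(X)$ and
have values $\pm1$, so the third has value $\pm2$. Hence $Y$ is bad, a
contradiction.

Thus every bad set is a side of a prime $4$-edge-cut that separates two
unbalanced circuits. By hypothesis, no six of these sets are pairwise
disjoint, and Lemma~\ref{lem:lift} gives a $6$-NZF.
\end{Proof}

\remark An arbitrary balanced $\Z_6$-NZF can have bad poles. For
example, a triangle of negative edges, directed away from their ends
and carrying the values $3,4,4$, is bad. Prime $4$-edge-cuts present a
further difficulty. If $X$ induces an unbalanced $4$-circuit of a cubic
graph, then \emph{every} $X$-flow with values $\pm1$ on all of
$\delta(X)$ makes $X$ bad. Moreover, the four edges of a bad cut may lie
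on two different circuits of odd edges, so its condition is not a
relation along a single pass. By Lemma~\ref{lem:lift}, extending
Theorem~\ref{thm:good} to these cuts would prove Bouchet's conjecture
for all $3$-edge-connected signed graphs.

\section*{Declaration of AI usage}

This manuscript, including its proofs, was produced by an AI model. It
has not been independently verified.

\begin{thebibliography}{99}

\bibitem{Bouchet}
A. Bouchet, Nowhere-zero integral flows on a bidirected graph,
\JCTB{} 34 (1983), 279--292.

\bibitem{DeVos}
M. DeVos, Flows on bidirected graphs, arXiv:1310.8406.

\bibitem{DLLLZZ}
M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang, and Z. Zhang, Flows on
flow-admissible signed graphs, \JCTB{} 149 (2021), 198--221;
arXiv:1908.10853.

\bibitem{DNS}
M. DeVos, K. Nurse, and R. \v{S}\'amal, Nowhere-zero $8$-flows in
$3$-edge-connected signed graphs, arXiv:2512.18923.

\bibitem{EH}
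H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph
has a nowhere-zero $8$-flow, arXiv:2612.06685.

\bibitem{HLLZ}
M. Han, J. Li, R. Luo, and X. Zhou, Nowhere-zero $9$-flows of signed
graphs, arXiv:2611.27023.

\bibitem{KR}
T. Kaiser and E. Rollov\'a, Nowhere-zero flows in signed
series-parallel graphs, \SIAMDM{} 30 (2016), 1248--1258.

\bibitem{LLSSZ}
Y. Lu, R. Luo, M. Schubert, E. Steffen, and C.-Q. Zhang, Flows on signed
graphs without long barbells, arXiv:1908.11004.

\bibitem{Nurse}
K. Nurse, Bouchet's conjecture for cyclically $5$-edge-connected, cubic
signed graphs, arXiv:2601.05692.

\bibitem{RZ}
A. Raspaud and X. Zhu, Circular flow on signed graphs,
\JCTB{} 101 (2011), 464--479.

\bibitem{Seymour}
P. D. Seymour, Nowhere-zero $6$-flows, \JCTB{} 30 (1981), 130--135.

\bibitem{Tutte}
W. T. Tutte, The factors of graphs, \emph{Canad. J. Math.} 4 (1952),
314--328.

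\bibitem{Zyka}
O. Z\'yka, Nowhere-zero $30$-flow on bidirected graphs, Thesis, Charles
University, Prague, KAM-DIMATIA Series 87-26, 1987.

\end{thebibliography}

\end{document}
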